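\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\dprk}{dprk}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\newcommand{\M}{\mathbb{M}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\inp}{\mathrm{inp}}
\newcommand{\VFA}{\mathrm{VFA}}
\newcommand{\tVFA}{\widetilde{\mathrm{VFA}}}
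\newcommand{\ACVF}{\mathrm{ACVF}}

\begin{document}

\title{Generic automorphisms, the valued Frobenius and $\NTP_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that algebraically closed valued fields with the map
$x\mapsto x^{q}$ are $\NTP_2$ uniformly in the prime power $q$. Thus a
non-standard Frobenius automorphism of a valued field is $\NTP_2$ in every
characteristic, which was known in characteristic $0$. This follows from a
general theorem: if a generic automorphism of a theory $T$ has types
determined by algebraic closures, then the burden of a tuple is at most the
dp-rank of its orbit in $T$; so $\NIP$ for $T$ gives $\NTP_2$ for the
expansion. We also show: in the valued Frobenius a type of transcendence
degree $d$ has burden at most $d$, and yet the theory is not strong; adding
a generic predicate to any theory eliminating $\exists^{\infty}$ leaves the
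burden unchanged, with no assumption of exchange.
\end{abstract}

\maketitle

\section*{Introduction}

Chatzidakis and Pillay \cite{CP} showed that a generic automorphism turns a
stable theory into a simple one. In this paper we prove an analogue in which
stability is replaced by $\NIP$ and simplicity by $\NTP_2$, and we apply it
to the limit theory of the Frobenius acting on algebraically closed valued
fields.

Let us recall what is known. Chernikov \cite{Che} proved an
Ax--Kochen--Ershov principle for $\NTP_2$ in equicharacteristic $0$, and
showed that $\NTP_2$ survives the addition of a generic predicate to a
geometric theory. Chernikov and Hils \cite{CH} extended the transfer
principle to valued difference fields. They deduced that the non-standard
Frobenius on a valued field of characteristic $0$ is $\NTP_2$. Their proof
rests on quantifier elimination relative to the residue field and the value
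group, and positive characteristic was left open. In that case there is wild
ramification, and the model companion was determined only later, by Dor and
Hrushovski \cite{DH}. The further $\NTP_2$ results known to us, due to Dor
and Halevi \cite{DHa} for contracting endomorphisms and to Dobrowolski,
Gallinaro and Mennuni \cite{DGM} for existentially closed valued difference
fields, are again in residue characteristic $0$.

The paper is organized as follows.

Section \ref{sec:prelim} collects the facts about burden and indiscernible
sequences that we need.

In Section \ref{sec:auto} we prove the main theorem (Theorem
\ref{thm:main}), which bounds the burden in a theory with a generic
automorphism by the dp-rank in the original theory. We never decompose a type
into a residue part, a value part and an immediate part, and this is why the
characteristic plays no role. Instead we take a row of an $\inp$-pattern that
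remains indiscernible in the original language, and we change the
automorphism on the algebraic closure attached to each entry of the row. Two
ingredients are borrowed. The use of $\NIP$ for the quantifier-free formulas
comes from \cite{CH}. Gluing automorphisms along Galois-independent algebraic
closures is the method behind the independence theorem in \cite{ChHr, CP}.
There the Galois independence comes from non-forking in a stable theory,
while here we get it from the two ends of the row.

Section \ref{sec:vfa} is about the valued Frobenius. We show that it is
$\NTP_2$ in all characteristics and give a sharp bound on the burden of types
of finite transcendence degree (Theorem \ref{thm:vfa}). We also show that the
theory is not strong, which answers a question raised in \cite{CH}.

In Section \ref{sec:pred} a similar argument solves \cite[Problem 7.5]{Che}.
A generic predicate preserves $\NTP_2$ without the exchange property, and it
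also preserves strongness and $\kappa_{\inp}$.

These are preservation theorems and their applications; we do not claim a new
structure theorem for arbitrary $\NTP_2$ theories. Sections \ref{sec:auto}
and \ref{sec:pred} use only standard facts. Section \ref{sec:vfa} uses the
results of \cite{DH}, in the form stated in Fact \ref{fac:DH}.

\section{Preliminaries}\label{sec:prelim}

We work in a monster model $\M$. Tuples may be infinite, and we sometimes
identify a tuple with the set of its entries. Sequences are \emph{mutually
indiscernible} over $C$ if each is indiscernible over $C$ together with all
the others.

\begin{defn}
Let $\pi(x)$ be a partial type.
\begin{enumerate}
\item An \emph{$\inp$-pattern} of depth $\kappa$ in $\pi$ is given by
formulas $\phi_{\alpha}(x,y_{\alpha})$, numbers $k_{\alpha}<\omega$ and an
array $(b_{\alpha,i})_{\alpha<\kappa,i<\omega}$ with two properties. Each row
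$\{\phi_{\alpha}(x,b_{\alpha,i})\}_{i<\omega}$ is $k_{\alpha}$-inconsistent,
and $\pi(x)\cup\{\phi_{\alpha}(x,b_{\alpha,f(\alpha)})\}_{\alpha<\kappa}$ is
consistent for all $f:\kappa\to\omega$.
\item The \emph{burden} $\bdn(\pi)$ is the supremum of these depths. A theory
is \emph{strong} if no $\inp$-pattern in finitely many variables has infinite
depth. The least cardinal which bounds all such depths strictly is
$\kappa_{\inp}$.
\item A formula $\phi$ has $\TP_2$ if there is an $\inp$-pattern of depth
$\omega$ with all $\phi_{\alpha}=\phi$ and all $k_{\alpha}=2$. A theory is
$\NTP_2$ if no formula has $\TP_2$.
\item The \emph{dp-rank} $\dprk(a/C)$ is the supremum of the $\kappa$ for
which there are $\kappa$ sequences, mutually indiscernible over $C$, none of
which is indiscernible over $Ca$.
\end{enumerate}
\end{defn}

\begin{fact}[{\cite[Remark 1.5, Lemmas 2.2 and 3.2]{Che}}]\label{fac:basic}
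\leavevmode
\begin{enumerate}
\item Sequences mutually indiscernible over $C$ are mutually indiscernible
over $\acl(C)$.
\item If a partial type over $C$ has an $\inp$-pattern of depth $\kappa$,
then it has one whose rows are mutually indiscernible over $C$. By
compactness the rows may be indexed by any infinite linear order. Conversely,
if the rows are mutually indiscernible over $C$, each row is inconsistent and
some column is consistent with the type, then we have an $\inp$-pattern.
\item $T$ is $\NTP_2$ if and only if no $\inp$-pattern in finitely many
variables has depth $|T|^{+}$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac:nip}
\leavevmode
\begin{enumerate}
\item \cite[Chapter 4]{Sim} Let $T$ be $\NIP$ and $|a|\leq|T|$. In any family
of sequences mutually indiscernible over $C$, all but at most $|T|$ are
indiscernible over $Ca$.
\item \cite{KOU} If $T$ is dp-minimal, then every $d$-tuple has dp-rank at
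most $d$ over every set.
\end{enumerate}
\end{fact}

From now on rows are indexed by $I=I^{-}+J+I^{+}$, where each of the three
parts is a copy of $\mathbb{Q}$. We fix an element $0\in J$ and put
$I^{\pm}=I^{-}\cup I^{+}$. For $S\subseteq I$ we write $b_{S}$ for
$(b_{i})_{i\in S}$, in increasing order. The first lemma lets us push indices
from the middle of a row to its ends.

\begin{lem}\label{lem:ends}
Let $(b_{i})_{i\in I}$ be indiscernible over $D$. Let $S_{1}\subseteq J$ be
finite and non-empty, and let $S\subseteq J$ be finite and disjoint from the
convex hull of $S_{1}$. If $\theta(y)$ is a formula over
$\acl(Db_{I^{\pm}}b_{S_{1}})$ and $\models\theta(b_{S})$, then
$\models\theta(b_{S'})$ for some $S'\subseteq I^{\pm}$.
\end{lem}

\begin{proof}
The parameters of $\theta$ are algebraic over $Db_{S_{0}}b_{S_{1}}$ for some
finite $S_{0}\subseteq I^{\pm}$. Let $K^{-}$ be the set of indices strictly
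between $S_{0}\cap I^{-}$ and $S_{1}$, and let $K^{+}$ be the set of indices
strictly between $S_{1}$ and $S_{0}\cap I^{+}$. The sequences $b_{K^{-}}$ and
$b_{K^{+}}$ are mutually indiscernible over $Db_{S_{0}}b_{S_{1}}$, hence over
its algebraic closure. We have $S\subseteq K^{-}\cup K^{+}$, and both
$K^{-}\cap I^{-}$ and $K^{+}\cap I^{+}$ are infinite. So we can choose $S'$
in these two sets, with as many elements on each side as $S$ has.
\end{proof}

\begin{lem}\label{lem:enum}
Let $(b_{\alpha,i})_{i\in I}$, $\alpha<\kappa$, be mutually indiscernible
over $C$. Put $E_{\alpha}=C\cup\{b_{\alpha,i}:i\in I^{\pm}\}$ and
$E_{*}=\bigcup_{\alpha}E_{\alpha}$. Let $\cl$ be a closure operator on small
sets which commutes with the automorphisms of $\M$. Then for $i\in J$ there
are enumerations $e_{\alpha,i}$ of $\cl(E_{\alpha}b_{\alpha,i})$ such that
the sequences $(b_{\alpha,i}e_{\alpha,i})_{i\in J}$ are mutually
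indiscernible over $E_{*}$.
\end{lem}

\begin{proof}
The sequences $(b_{\alpha,i})_{i\in J}$ are mutually indiscernible over
$E_{*}$. Choose $e_{\alpha,0}$ arbitrarily, and then choose $e_{\alpha,i}$
with $b_{\alpha,i}e_{\alpha,i}\equiv_{E_{*}}b_{\alpha,0}e_{\alpha,0}$. By
Ramsey's theorem and compactness, extract an array which is mutually
indiscernible over $E_{*}$. Its $b$-part has the same type over $E_{*}$ as the
original one, so after an automorphism it is the original one. The type of
each entry over $E_{*}$ is unchanged, so each entry still enumerates the
required set.
\end{proof}

Note that an element of $\dcl(E_{\alpha})\cap\cl(E_{\alpha})$ occupies the
same position in all the $e_{\alpha,i}$, $i\in J$.

\section{Generic automorphisms and burden}\label{sec:auto}

Let $T$ be an $L$-theory with quantifier elimination, not necessarily
complete. We assume that $T$ \emph{codes finite sets}: for every finite set
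$X$ of tuples of the same finite length there is a finite tuple $c$ such that
an automorphism fixes $c$ if and only if it fixes $X$ setwise. This holds in
every expansion of a field.

Let $L_{\sigma}=L\cup\{\sigma,\sigma^{-1}\}$. Let $U$ be a universal
$L_{\sigma}$-theory which contains $T_{\forall}$ and says that $\sigma$ is an
automorphism with inverse $\sigma^{-1}$. If $A\models U$, then $A$ embeds
into a model of $T$. By quantifier elimination its algebraic closure
$\acl(A)$ there is unique up to isomorphism over $A$, and $\sigma$ extends to
it.

\begin{defn}\label{def:adm}
We call $U$ \emph{admissible} if the following hold.
\begin{enumerate}
\item If $A\models U$ and $\sigma'$ is any automorphism of the $L$-structure
$\acl(A)$ extending $\sigma$, then $(\acl(A),\sigma')\models U$.
\item $U$ has a model companion $U^{*}$ which contains $T$, and
$U^{*}\cup\Diag(A)$ is complete whenever $A\models U$ and $A=\acl(A)$.
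\end{enumerate}
\end{defn}

Condition (2) is the form of quantifier elimination familiar from
$\mathrm{ACFA}$. It is essential that $U$ may contain axioms restricting
$\sigma$. Without them there is no model companion when $T$ has the strict
order property \cite{KS}.

Fix an admissible $U$ and a monster model $\M\models U^{*}$. In this section
$\acl$, $\dcl$ and ``elementary'' refer to $L$, while $\equiv^{*}$, $\tp^{*}$
and $\bdn^{*}$ refer to $L_{\sigma}$. For a tuple $a$ let
$\bar{a}=(\sigma^{n}(a))_{n\in\mathbb{Z}}$, and similarly for sets. Put
$\cl(X)=\acl(\bar{X})$, and call $X$ \emph{closed} if $X=\cl(X)$.

\begin{rem}\label{rem:qe}
Definition \ref{def:adm}(2) has two consequences.
\begin{enumerate}
\item An $L_{\sigma}$-isomorphism between closed subsets of $\M$ preserves
$L_{\sigma}$-types.
\item Let $B\subseteq\M$ be small and closed, and let $B\subseteq N\models U$
with $N$ small. Then $N$ embeds into $\M$ over $B$. Indeed, $N$ embeds into a
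model of $U^{*}$, which is elementarily equivalent to $\M$ over $B$, and $\M$
is saturated.
\end{enumerate}
\end{rem}

The heart of the matter is a statement about a single row.

\begin{prop}\label{prop:row}
Let $(b_{i})_{i\in I}$ be $L_{\sigma}$-indiscernible over $C$ and let
$E=C\cup b_{I^{\pm}}$. For $i\in J$ let $e_{i}$ enumerate $\cl(Eb_{i})$, in
such a way that $(b_{i}e_{i})_{i\in J}$ is $L_{\sigma}$-indiscernible over
$E$. Let $a$ be a tuple, and assume that both $(\bar{b}_{i})_{i\in I}$ and
$(e_{i})_{i\in J}$ are $L$-indiscernible over $\bar{C}\bar{a}$. Then there is
$a'$ with $a'b_{i}\equiv_{C}^{*}ab_{0}$ for all $i\in J$.
\end{prop}

\begin{proof}
Put
\[
A=\cl(Ea),\qquad B=\cl(Eb_{J}),\qquad
N_{i}=\cl(Eab_{i})=\acl(Ae_{i})\quad(i\in J).
\]
We will keep the $L$-structure and change $\sigma$ on each $N_{i}$, so that it
becomes a copy of $N_{0}$.

\emph{Step 1: the new automorphism on $N_{i}$.} The elements of $\bar{E}$
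occupy the same positions in all the $e_{i}$. Hence $(e_{i})_{i\in J}$ is
$L$-indiscernible over $\bar{E}\bar{a}$, and so over $A$. Thus
$\id_{A}\cup(e_{0}\mapsto e_{i})$ is elementary, and it extends to an
elementary bijection $f_{i}:N_{0}\to N_{i}$. This map sends $b_{0}$ to
$b_{i}$. It commutes with $\sigma$ on $A$, where it is the identity, and on
$e_{0}$, because $e_{0}\equiv^{*}e_{i}$. Therefore
\[
\tau_{i}=\sigma^{-1}f_{i}\sigma f_{i}^{-1}
\]
is an elementary permutation of $N_{i}$ which fixes $A$ and $e_{i}$
pointwise.

\emph{Step 2: Galois independence.} Let
$W_{i}=B\cup\bigcup_{j\in J\setminus\{i\}}N_{j}$. It contains $A$ and
$e_{i}$.

\begin{claim*}
$N_{i}\cap\dcl(W_{i})\subseteq\dcl(Ae_{i})$.
\end{claim*}

Let $c\in N_{i}\cap\dcl(W_{i})$. There are a finite
$S\subseteq J\setminus\{i\}$ and finite tuples
\[
d\in\acl(\bar{E}\bar{b}_{i}\bar{b}_{S}),\qquad
n\in\acl(\bar{E}\bar{a}\bar{b}_{S})
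\]
with $c\in\dcl(dn)$; here $d$ comes from $B$, and $n$ from the other $N_{j}$.
Choose $L$-formulas $\xi(u,y)$ over $\bar{E}\bar{b}_{i}$, $\zeta(w,y)$ over
$\bar{E}\bar{a}$, and $\psi(z,u,w)$ over $\emptyset$ such that
\[
\models\xi(d,\bar{b}_{S})\wedge\zeta(n,\bar{b}_{S})\wedge\psi(c,d,n).
\]
We can arrange that $\xi$ and $\zeta$ have boundedly many solutions for every
value of $y$, and that $\psi$ has at most one solution $z$ for all $u,w$. The
formula
\[
\theta(y)=\exists u\,\exists w\,
\bigl(\xi(u,y)\wedge\zeta(w,y)\wedge\psi(c,u,w)\bigr)
\]
holds of $\bar{b}_{S}$. Its parameters lie in
$N_{i}=\acl(\bar{C}\bar{a}\,\bar{b}_{I^{\pm}}\bar{b}_{i})$. Apply Lemma
\ref{lem:ends} in the language $L$ to $(\bar{b}_{j})_{j\in I}$, with
$D=\bar{C}\bar{a}$ and $S_{1}=\{i\}$. We get $S'\subseteq I^{\pm}$ with
$\models\theta(\bar{b}_{S'})$. Let $d',n'$ be witnesses. As
$\bar{b}_{S'}\subseteq\bar{E}$, we have
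$d'\in\acl(\bar{E}\bar{b}_{i})=e_{i}$ and $n'\in\acl(\bar{E}\bar{a})=A$.
Since $c\in\dcl(d'n')$, the claim follows.

\emph{Step 3: gluing.} Let $c$ be a finite tuple from $N_{i}$ and let $X$ be
the set of its $L$-conjugates over $W_{i}$. Since $Ae_{i}\subseteq W_{i}$,
the set $X$ is finite and consists of tuples from $N_{i}$. Its code lies in
$N_{i}\cap\dcl(W_{i})$, hence in $\dcl(Ae_{i})$ by the claim. So $X$ contains
all conjugates of $c$ over $Ae_{i}$, and in particular $\tau_{i}(c)\in X$.

This shows that $\tau_{i}\cup\id_{W_{i}}$ is a well-defined elementary
permutation of $W=B\cup\bigcup_{j\in J}N_{j}$. It fixes $B$, and each $N_{j}$
with $j\neq i$, pointwise. Hence the composition of these maps over a finite
set $J_{0}\subseteq J$ is elementary, is the identity on $B$, and agrees with
$\tau_{i}$ on $N_{i}$ for each $i\in J_{0}$. It follows that
$\id_{B}\cup\bigcup_{i\in J}\tau_{i}$ is an elementary permutation of $W$.
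Extend it to an elementary permutation $\tau$ of
\[
N=\acl(W)=\acl(AB),
\]
and let $\sigma'=\sigma\tau$. This is an automorphism of the $L$-structure
$N$. It agrees with $\sigma$ on $A\cup B$, and with $f_{i}\sigma f_{i}^{-1}$
on $N_{i}$.

\emph{Step 4: realizing the new structure.} On the substructure generated by
$A\cup B$ we have $\sigma'=\sigma$, so this substructure is a model of $U$.
By Definition \ref{def:adm}(1), $(N,\sigma')\models U$. By Remark
\ref{rem:qe}(2) there is an embedding $h:(N,\sigma')\to(\M,\sigma)$ over $B$.
Put $a'=h(a)$.

As $T$ eliminates quantifiers, $h$ is elementary, so $h(N_{i})$ is
algebraically closed. On $N_{0}$ we have
\[
hf_{i}\sigma=h\sigma'f_{i}=\sigma hf_{i}.
\]
So $hf_{i}$ is an $L_{\sigma}$-isomorphism between the closed sets $N_{0}$
and $h(N_{i})$. It fixes $C$ and sends $ab_{0}$ to $a'b_{i}$. By Remark
\ref{rem:qe}(1), $a'b_{i}\equiv_{C}^{*}ab_{0}$.
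\end{proof}

\begin{thm}\label{thm:main}
Let $T$ eliminate quantifiers and code finite sets, and let $U$ be
admissible.
\begin{enumerate}
\item If $\tp^{*}(a/C)$ has an $\inp$-pattern of depth $\kappa$, then there
are $\kappa$ sequences, mutually $L$-indiscernible over $\cl(C)$, none of
which is $L$-indiscernible over $\cl(C)\bar{a}$. In particular,
\[
\bdn^{*}(a/C)\leq\dprk_{L}(\bar{a}/\cl(C)).
\]
\item If $T$ is $\NIP$, then every completion of $U^{*}$ is $\NTP_2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Fact \ref{fac:basic}(2) we may take a pattern
$(\phi_{\alpha},(b_{\alpha,i})_{i\in I})_{\alpha<\kappa}$ whose rows are
mutually $L_{\sigma}$-indiscernible over $C$. Moving it over $C$, we may
assume that $\models\phi_{\alpha}(a,b_{\alpha,0})$ for all $\alpha$. Let
$E_{\alpha}$, $E_{*}$ and $e_{\alpha,i}$ be given by Lemma \ref{lem:enum}.

Fix $\alpha$. The set $\{\phi_{\alpha}(x,b_{\alpha,i})\}_{i\in J}$ is
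inconsistent. So by Proposition \ref{prop:row} at least one of the sequences
\[
(\bar{b}_{\alpha,i})_{i\in I},\qquad(e_{\alpha,i})_{i\in J}
\]
is not $L$-indiscernible over $\bar{C}\bar{a}$. Let $Q_{\alpha}$ be such a
sequence.

It remains to check that the $Q_{\alpha}$ are mutually indiscernible. Let
$Y_{\alpha}=C\cup\{b_{\beta,i}:\beta\neq\alpha,\,i\in I\}$. The first of the
two sequences is $L_{\sigma}$-indiscernible over $Y_{\alpha}$ by the choice
of the pattern. The second is too, by Lemma \ref{lem:enum}, because
$Y_{\alpha}\subseteq E_{*}\cup\{b_{\beta,i}:\beta\neq\alpha,\,i\in J\}$. By
Fact \ref{fac:basic}(1), $Q_{\alpha}$ is indiscernible over
$\cl(Y_{\alpha})$. This set contains $\cl(C)$ and every $Q_{\beta}$ with
$\beta\neq\alpha$.

(2) Let $\kappa=(|L|+\aleph_{0})^{+}$, and suppose that there is an
$\inp$-pattern of depth $\kappa$ in finitely many variables. Take it to be
mutually indiscernible and let $a$ realize a column. Then it is a pattern in
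$\tp^{*}(a/\emptyset)$. As $\bar{a}$ is countable, (1) contradicts Fact
\ref{fac:nip}(1). We conclude by Fact \ref{fac:basic}(3).
\end{proof}

The proof uses $\NIP$ to find a row which is $L$-indiscernible over $\bar{a}$
without being moved. If $T$ is only $\NTP_2$, a row has to be moved first,
and the resulting $L$-type need not be $\sigma$-invariant.

\begin{problem}
Does Theorem \ref{thm:main}(2) hold when $T$ is only assumed to be $\NTP_2$?
\end{problem}

\section{The valued Frobenius}\label{sec:vfa}

Let $L$ be the language of fields, with a symbol for the inverse, together
with the relation $v(x)\leq v(y)$. The theory $\ACVF$ of algebraically closed
non-trivially valued fields eliminates quantifiers in $L$. It is dp-minimal,
hence $\NIP$, and its $\acl$ is the field-theoretic algebraic closure (see
e.g.\ \cite{Sim}).

Let $\VFA$ be the universal theory of valued fields with an automorphism
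$\sigma$ such that
\[
x\neq0\wedge v(x)>0\ \rightarrow\ v(\sigma(x))>n\cdot v(x)
\]
for all $n<\omega$. No restriction is placed on the characteristic. For a
power $q$ of a prime $p$, let $K_{q}$ be an algebraically closed
non-trivially valued field of characteristic $p$, with $\sigma(x)=x^{q}$.

\begin{fact}[Dor and Hrushovski \cite{DH}]\label{fac:DH}
\leavevmode
\begin{enumerate}
\item $\VFA$ has a model companion $\tVFA$. It is the set of sentences true
in $K_{q}$ for all sufficiently large prime powers $q$.
\item $\tVFA$ eliminates quantifiers up to algebraically bounded ones: if
$F\models\VFA$ is algebraically closed as a field, then $\tVFA\cup\Diag(F)$
is complete.
\end{enumerate}
\end{fact}

For a set $C$ we write $\langle C\rangle$ for the field generated by
$\bar{C}$.

\begin{thm}\label{thm:vfa}
\leavevmode
\begin{enumerate}
\item Every completion of $\tVFA$, of any characteristic, is $\NTP_2$.
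\item If $\langle Ca\rangle$ has finite transcendence degree $d$ over
$\langle C\rangle$, then $\bdn^{*}(a/C)\leq d$.
\end{enumerate}
\end{thm}

\begin{proof}
We check that $\VFA$ is admissible. Let $A\models\VFA$ and let $\sigma'$ be
an automorphism of the valued field $A^{\mathrm{alg}}$ extending $\sigma$.
Every positive value $\gamma$ of $A^{\mathrm{alg}}$ has a multiple $m\gamma$,
$m\geq1$, in the value group of $A$. Then $\sigma'(m\gamma)>nm\gamma$, and so
$\sigma'(\gamma)>n\gamma$, for all $n$. This gives Definition
\ref{def:adm}(1), and Definition \ref{def:adm}(2) is Fact \ref{fac:DH}. Now
(1) follows from Theorem \ref{thm:main}(2).

For (2), let $t$ be a transcendence basis of $\langle Ca\rangle$ over
$\langle C\rangle$. A sequence which is $L$-indiscernible over $\cl(C)t$ is
$L$-indiscernible over $\acl(\cl(C)t)$, and this set contains $\bar{a}$. So
\[
\dprk_{L}(\bar{a}/\cl(C))\leq\dprk_{L}(t/\cl(C))\leq d
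\]
by Fact \ref{fac:nip}(2), and Theorem \ref{thm:main}(1) applies.
\end{proof}

The bound in (2) is attained. The field $\Fix(\sigma^{d})$ is a vector space
of dimension $d$ over the infinite field $\Fix(\sigma)$. The coordinates with
respect to a basis give an $\inp$-pattern of depth $d$ in the formula
$\sigma^{d}(x)=x$.

\begin{cor}
For every $L_{\sigma}$-formula $\phi(x,y)$ there is $n$ such that no $K_{q}$
contains an array $(b_{\alpha,i})_{\alpha,i<n}$ with all rows
$\{\phi(x,b_{\alpha,i})\}_{i<n}$ pairwise inconsistent and all paths
$\{\phi(x,b_{\alpha,f(\alpha)})\}_{\alpha<n}$ consistent.
\end{cor}

\begin{proof}
Otherwise $\phi$ has $\TP_2$ in some ultraproduct of the $K_{q}$. If $q$ is
constant on a set in the ultrafilter, then $\sigma$ is definable in $\ACVF$,
so the ultraproduct is $\NIP$ and hence $\NTP_2$. If not, the ultraproduct is
a model of $\tVFA$, and Theorem \ref{thm:vfa} applies.
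\end{proof}

For Henselian valued fields of characteristic $(0,0)$, strongness passes from
the residue field and the value group to the field \cite[Theorem 7.6]{Che}.
In the presence of an automorphism it fails for a general reason.

\begin{prop}\label{prop:notstrong}
Let $K$ be a non-trivially valued field with valuation ring $\mathcal{O}$.
Let $\sigma$ be an automorphism of infinite order with
$\sigma(\mathcal{O})=\mathcal{O}$, and let $F=\Fix(\sigma)$. If
$F\cap\mathcal{O}$ has infinite image in the residue field, then
$(K,v,\sigma)$ is not strong.
\end{prop}

\begin{proof}
Since $\sigma$ has infinite order, $K$ is infinite-dimensional over $F$. No
ball $t\mathcal{O}$ with $t\neq0$ lies in a finite-dimensional $F$-subspace.
Otherwise the $F$-span of $\mathcal{O}$ would be a finite-dimensional domain,
hence a field containing $\mathcal{O}$, hence equal to $K$.

Recall that $t_{0},\ldots,t_{n}$ are linearly independent over $F$ if and
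only if their Casoratian
$W(t_{0},\ldots,t_{n})=\det(\sigma^{i}(t_{j}))_{i,j\leq n}$ is non-zero. For
such elements put
\[
P_{n}(x)=W(t_{0},\ldots,t_{n-1},x)/W(t_{0},\ldots,t_{n}).
\]
This map is definable, $F$-linear and continuous. It satisfies
$P_{n}(t_{n})=1$, and $P_{n}(t_{m})=0$ for $m<n$.

We choose the $t_{n}$ by induction. Given $t_{0},\ldots,t_{n-1}$, by
continuity there is a ball around $0$ on which $v(P_{m}(x))>0$ for all $m<n$.
Take $t_{n}$ in this ball and outside the $F$-span of
$t_{0},\ldots,t_{n-1}$.

Let $u_{i}\in F\cap\mathcal{O}$, $i<\omega$, have distinct residues. For each
$m$ the formulas $v(P_{m}(x)-u_{i})>0$, $i<\omega$, are pairwise
inconsistent. Given $f:\omega\to\omega$ and $n<\omega$, the element
$x=\sum_{l\leq n}u_{f(l)}t_{l}$ satisfies
\[
P_{m}(x)-u_{f(m)}=\sum_{m<l\leq n}u_{f(l)}P_{m}(t_{l})
\]
for all $m\leq n$, and the right-hand side has positive valuation. So we have
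an $\inp$-pattern of depth $\omega$.
\end{proof}

\begin{cor}
No completion of $\tVFA$ is strong.
\end{cor}

\begin{proof}
By Fact \ref{fac:DH}(1) the valuation is non-trivial, $\sigma$ has infinite
order and $\Fix(\sigma)$ is infinite. If $\sigma(x)=x\neq0$, then $v(x)=0$ by
the axioms of $\VFA$. So $\Fix(\sigma)$ embeds into the residue field, and
Proposition \ref{prop:notstrong} applies.
\end{proof}

\section{Generic predicates}\label{sec:pred}

Let $T$ be a complete $L$-theory which eliminates quantifiers and
$\exists^{\infty}$. Fix an $L$-formula $S(x)$, and let $L_{P}=L\cup\{P\}$,
where $P$ is a new unary predicate.

\begin{fact}[\cite{CP}; see {\cite[Fact 7.2]{Che}}]\label{fac:CP}
The theory $T\cup\{\forall x\,(P(x)\to S(x))\}$ has a model companion
$T_{P}$. Algebraic closure in $T_{P}$ is algebraic closure in $T$. Two tuples
$a,b$ have the same $L_{P}$-type if and only if there is an
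$L_{P}$-isomorphism $\acl(a)\to\acl(b)$ sending $a$ to $b$.
\end{fact}

Let $\M\models T_{P}$ be a monster model.

\begin{rem}\label{rem:predemb}
Let $B\subseteq N$ be small algebraically closed subsets of $\M$. Give $N$ a
new interpretation of $P$, contained in $S$ and agreeing with the old one on
$B$. Then the resulting structure embeds into $\M$ over $B$.

To see this, take a small $M\prec\M$ containing $B$. As $B$ is algebraically
closed, we can place a copy of $N$ over $B$ in an $L$-elementary extension of
$M$ so that it meets $M$ exactly in $B$. The two interpretations of $P$ are
then compatible. The resulting structure extends to a model of $T_{P}$, which
is an elementary extension of $M$ by model completeness.
\end{rem}

\begin{thm}\label{thm:pred}
A partial $L$-type $\pi(x)$ has an $\inp$-pattern of depth $\kappa$ in
$T_{P}$ if and only if it has one in $T$. In particular $T_{P}$ and $T$ have
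the same $\kappa_{\inp}$, and $T_{P}$ is $\NTP_2$ (strong) if and only if $T$
is.
\end{thm}

\begin{proof}
A pattern in $T$ is a pattern in $T_{P}$. For the converse, let $\pi$ be over
$C$ and assume that it has no pattern of depth $\kappa$ in $T$. Suppose that
$(\phi_{\alpha},(b_{\alpha,i})_{i\in I})_{\alpha<\kappa}$ is a pattern in
$T_{P}$ whose rows are mutually $L_{P}$-indiscernible over $C$. Let $a$
realize $\pi(x)\cup\{\phi_{\alpha}(x,b_{\alpha,0})\}_{\alpha<\kappa}$. Take
$E_{\alpha}$ and $e_{\alpha,i}$ from Lemma \ref{lem:enum}, with $\cl=\acl$.

Let $p_{\alpha}(x,y)=\tp_{L}(a\,e_{\alpha,0})$. If
$\bigcup_{i\in J}p_{\alpha}(x,e_{\alpha,i})$ were inconsistent for every
$\alpha$, then compactness and Fact \ref{fac:basic}(2) would give a pattern
of depth $\kappa$ in $T$. So it is consistent for some $\alpha$. We fix this
$\alpha$ and drop it from the notation.

Let $(n(s))_{s<\lambda}$ enumerate $\acl(ae_{0})$ without repetitions. By
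Ramsey's theorem and compactness there are $a'$ and tuples
$n_{i}=(n_{i}(s))_{s<\lambda}$, $i\in J$, such that:
\begin{itemize}
\item $a'e_{i}n_{i}$ has the same $L$-type as $ae_{0}n$, for all $i\in J$;
\item $(e_{i}n_{i})_{i\in J}$ is $L$-indiscernible over $a'$.
\end{itemize}
Then $n_{i}$ enumerates $\acl(a'e_{i})$. Put $B=\acl(Eb_{J})$.

\begin{claim*}
\leavevmode
\begin{enumerate}
\item If $i<j$ and $n_{i}(s)=n_{j}(t)$, then $s=t$.
\item If $n_{i}(s)\in B$, then $n_{i}(s)\in e_{i}$.
\end{enumerate}
\end{claim*}

For (1), take $i<k<j$. By indiscernibility $n_{k}(s)=n_{j}(t)$ and
$n_{i}(s)=n_{k}(t)$. Hence $n_{k}(s)=n_{k}(t)$, and so $s=t$.

For (2), let $c=n_{i}(s)$ be algebraic over $Eb_{S_{1}}$, where
$S_{1}\subseteq J$ is finite and contains $i$. Choose $S_{2}\subseteq J$
outside the convex hull of $S_{1}$, with as many elements on each side of $i$
as $S_{1}\setminus\{i\}$ has. By indiscernibility of $(e_{j}n_{j})_{j\in J}$,
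the element $c$ is also algebraic over $Eb_{i}b_{S_{2}}$. Let $\xi(z,y)$ be
an $L$-formula over $Eb_{i}$ with $\models\xi(c,b_{S_{2}})$ and with
boundedly many solutions for each $y$. Let $\chi(z)$ isolate
$\tp_{L}(c/Eb_{S_{1}})$. Apply Lemma \ref{lem:ends}, with $D=C$, to the
formula $\exists z\,(\chi(z)\wedge\xi(z,y))$. It shows that some realization
of $\chi$ is algebraic over $Eb_{i}$. As $\chi$ isolates a complete type over
a set containing $Eb_{i}$, the same is true of $c$. This proves the claim.

Now we reinterpret $P$ on $N=\acl(a'B)$. On $B$ we keep it as it is. We put
$n_{i}(s)$ in $P$ if and only if $\models P(n(s))$, and we leave all
remaining elements outside $P$. By (1) the prescriptions for different $i$
agree with each other. By (2) they can meet the prescription on $B$ only
inside $e_{i}$, and there they agree with it because $e_{i}$ and $e_{0}$ have
the same $L_{P}$-type. The new predicate is contained in $S$, since $n_{i}$
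and $n$ have the same $L$-type.

By Remark \ref{rem:predemb} the new structure embeds into $\M$ over $B$. Let
$a''$ be the image of $a'$. For each $i\in J$ we get an $L_{P}$-isomorphism
$\acl(ae_{0})\to\acl(a''e_{i})$ sending $ab_{0}$ to $a''b_{i}$. By Fact
\ref{fac:CP}, $\models\phi(a'',b_{i})$ for all $i\in J$. This contradicts the
inconsistency of the row.

The last assertion follows by taking $\pi$ to be $x=x$ and using Fact
\ref{fac:basic}(3).
\end{proof}

\end{document}
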